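\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,amsthm,amssymb,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}{\par\medskip\noindent$\blacktriangleright$\enspace}

\title{\textbf{Dimension-Free Two-Weight Inequalities\\ for the Maximal Function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two classical two-weight inequalities for the centered maximal operator over Euclidean balls hold on $L^p$, $1<p<\infty$, with constants independent of the dimension. The first is the inequality under Neugebauer's power bump condition, for every bump exponent $s>1$. The second is the Fefferman--Stein inequality for an arbitrary weight, with the uncentered maximal function of the weight on the right. The centered maximal function cannot be used there. All hypotheses involve only ordinary averages over balls. The proof replaces covering lemmas by a selection of spherical shells governed by a Newtonian potential, and combines it with a weighted $L^2$ estimate for oscillating radial kernels.
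\end{abstract}

\section{Introduction}

Let $M$ be the centered Hardy--Littlewood maximal operator over Euclidean balls in $\RR^n$. The two-weight problem for $M$ concerns the inequality
\begin{equation}\label{eq:two}
\int_{\RR^n}(Mf)^p\,w\,dx\le C\int_{\RR^n}|f|^p\,v\,dx,\qquad 1<p<\infty.
\end{equation}
Fefferman and Stein \cite{FS} proved it for an arbitrary weight $w$ when $v$ is the maximal function of $w$. Muckenhoupt \cite{Mu} characterized the weak-type inequality by the two-weight $A_p$ condition, and Sawyer \cite{Sa} characterized \eqref{eq:two} by testing. Neugebauer \cite{Ne} showed that \eqref{eq:two} holds if $(w^s,v^s)$ satisfies the $A_p$ condition for some $s>1$, and P\'erez \cite{Pe} refined this power bump condition. The proofs use covering lemmas or comparisons with dyadic cubes, and their constants grow at least exponentially with $n$.

Without weights this growth is unnecessary. Stein's theorem, proved in \cite{SS}, states that the norm of $M$ on $L^p(\RR^n)$ is bounded independently of $n$. Bourgain \cite{Bo} treated convex bodies; see the survey \cite{DGM}. Spector and Stockdale \cite{SpSt} recently obtained the weak $(1,1)$ bound $O(\sqrt n\log n)$.

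Dimension-free weighted estimates have been obtained for special classes of weights, notably radial ones; see Duoandikoetxea and Vega \cite{DV} and Criado and Soria \cite{CS}. Domelevo, Petermichl and Wittwer \cite{DPW} proved a dimension-free one-weight bound for the Riesz transforms, with Poisson averages in place of ball averages in the $A_2$ condition. Deleaval and Kriegler \cite{DK} noted the exponential growth in the argument of \cite{FS}, and obtained its vector-valued consequence with a dimension-free constant by a method that avoids the weighted inequality. To our knowledge, it has remained open whether the two-weight theorems themselves are dimension-free.

In this paper, we answer this question for the theorems of Neugebauer and of Fefferman and Stein. Theorem~\ref{thm:bump} gives \eqref{eq:two} with
\[
C=C_{p,s}\sup_B\,\av{w^s}_B^{1/s}\,\av{v^{-s/(p-1)}}_B^{(p-1)/s},\qquad s>1.
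\]
Theorem~\ref{thm:FS} gives \eqref{eq:two} with $C=C_p$ when $v$ is the uncentered maximal function of $w$. Each reduces to Stein's theorem for $w=v=1$.

The proof has two parts. We first treat a coarser operator $\cM$, in which the radius is averaged over a unit interval of the logarithmic scale. A point at which $\cM\one_E$ is large lies on many thin shells, centered elsewhere, in which $E$ has large density. We select among these shells so that every such point remains covered and the overlap is bounded. As in the randomized covering arguments of Lindenstrauss \cite{Li} and Naor and Tao \cite{NT}, the cover is a measure on a family of sets. Our selection rule uses a Newtonian potential, so the overlap is controlled by the maximum principle and no doubling constant appears.

We then pass from $\cM$ to $M$ by a Fourier expansion in the logarithm of the radius. Such Mellin expansions go back to Cowling and Mauceri \cite{CM}, and we use the familiar scheme of interpolating a crude bound with a decaying $L^2$ bound. The additional ingredient is an $L^2$ bound valid for an arbitrary weight, which we obtain by a $TT^*$ computation in bipolar coordinates.

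Section~\ref{sec:prelim} states the results, and Section~\ref{sec:tools} collects estimates for averages over thin shells. The selection is carried out in Section~\ref{sec:select} and applied to $\cM$ in Section~\ref{sec:coarse}. Section~\ref{sec:osc} treats the oscillating kernels, and Section~\ref{sec:proof} finishes the proofs. Section~\ref{sec:further} discusses the limits of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Balls are open and Euclidean. We write $\av f_B=|B|^{-1}\int_Bf$ and $w(E)=\int_Ew$, and put
\[
Mf(x)=\sup_{r>0}\av{|f|}_{B(x,r)},\qquad \widetilde Mf(x)=\sup_{B\ni x}\av{|f|}_B.
\]
In a pair of weights $(w,v)$, the function $w\ge0$ is locally integrable and $0<v<\infty$ almost everywhere. For $1\le q<\infty$, set
\[
[w,v]_q=\sup_B\,\av w_B\,\av{v^{-1/(q-1)}}_B^{q-1},
\]
where the last factor is $\|v^{-1}\|_{L^\infty(B)}$ if $q=1$. H\"older's inequality gives
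\begin{equation}\label{eq:Aq}
\Big(\frac{|F|}{|B|}\Big)^q w(B)\le[w,v]_q\,v(F),\qquad F\subset B.
\end{equation}

Let $\omega$ be the area of the unit sphere and $\sigma$ its normalized surface measure. Thus $|B(0,r)|=\omega r^n/n$. We parametrize radii by their logarithms and write
\[
S_uf(x)=\int f(x+e^u\theta)\,d\sigma(\theta),\qquad dm_x(z)=\frac{dz}{\omega|z-x|^n}.
\]
In the coordinates $z=x+e^u\theta$ we have $dm_x=du\,d\sigma(\theta)$. For $h\in L^1(\RR)$, let
\[
K_h(y)=\frac{h(\log|y|)}{\omega|y|^n},\qquad\text{so that}\qquad K_h*f=\int_\RR h(u)\,S_uf\,du.
\]
The coarse maximal function is
\[
\cM f(x)=\sup_{a\in\RR}\int_a^{a+1}S_u|f|(x)\,du.
\]
Constants, including those implicit in $\lesssim$, depend only on the parameters shown as subscripts. They never depend on $n$.

\subsection{Main results}

\begin{theorem}\label{thm:bump}
Let $1<p<\infty$ and $s>1$. For every $n\ge1$ and every pair of weights on $\RR^n$,
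\[
\int_{\RR^n}(Mf)^p\,w\,dx\le C_{p,s}\,[w^s,v^s]_p^{1/s}\int_{\RR^n}|f|^p\,v\,dx.
\]
\end{theorem}

\begin{theorem}\label{thm:FS}
Let $1<p<\infty$. For every $n\ge1$ and every locally integrable $w\ge0$ on $\RR^n$,
\[
\int_{\RR^n}(Mf)^p\,w\,dx\le C_p\int_{\RR^n}|f|^p\,\widetilde Mw\,dx.
\]
\end{theorem}

Both theorems rest on the following estimate, in which $w$ carries no bump.

\begin{theorem}\label{thm:coarse}
Let $1\le q<p<\infty$. For every $n\ge1$ and every pair of weights on $\RR^n$,
\[
\int_{\RR^n}(\cM f)^p\,w\,dx\le C_{p,q}\,[w,v]_q\int_{\RR^n}|f|^p\,v\,dx.
\]
\end{theorem}

For $n<50$ these statements follow from the classical results in \cite{FS,Mu} and the Marcinkiewicz interpolation theorem. We therefore assume $n\ge50$ from now on.

\section{General Tools}\label{sec:tools}

\subsection{Thin averages}

Fix $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\varphi\ge0$ and $\int\varphi=1$. Put $\varphi_n(t)=n\varphi(nt)$ and
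\[
k_u=K_{\varphi_n(\cdot-u)},\qquad T_uf=k_u*f.
\]
This is an average over a shell of radius $e^u$ and relative thickness $1/n$.

\begin{lemma}\label{lem:thin}
For $f\ge0$, we have $Mf\le e\sup_uT_uf$.
\end{lemma}

\begin{proof}
The average over $B(x,e^a)$ is $K_h*f(x)$ with $h(u)=ne^{n(u-a)}\one_{\{u<a\}}$. Let $h_1(u)=ne^{n(u-a)}\one_{\{u<a+1/(2n)\}}$. Then $h\le e^{1/2}\,h_1*\varphi_n$ and $\int h_1=e^{1/2}$.
\end{proof}

Next we look at the shells that pass through a given point $x$.

\begin{lemma}\label{lem:mid}
For $f\ge0$, $x\in\RR^n$ and $a\in\RR$, let $A=\{z:|\log|z-x|-a|\le1\}$. Then
\[
\int_AT_{\log|z-x|}f(z)\,dm_x(z)\ge\frac12\int_a^{a+1}S_uf(x)\,du.
\]
\end{lemma}

\begin{proof}
Let $\theta,\theta',\tau$ be independent, where $\theta,\theta'$ have law $\sigma$ and $\tau$ has density $\varphi_n$. The law of $\theta+e^\tau\theta'$ is rotation invariant. If $e^\zeta$ is the length of this vector, the left side equals
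\[
\EE\int_{a-1}^{a+1}S_{u+\zeta}f(x)\,du.
\]
On the event $\theta\cdot\theta'\ge0$, which has probability $\frac12$, we have $0\le\zeta\le1$.
\end{proof}

\subsection{Stability in the radius}

At a particular point $z$, the average $T_uf(z)$ can change completely when $u$ changes by $1/n$. For most $z$, as seen from any point $x$, it is stable on the longer scale $1/\sqrt n$.

\begin{lemma}\label{lem:stable}
Let $0\le f\le1$ and $0<\varepsilon\le1$, and let $x$, $a$, $A$ be as in Lemma~\ref{lem:mid}. Put
\[
O(z)=\int_{|u-\log|z-x||\le\varepsilon/\sqrt n}|\partial_uT_uf(z)|\,du.
\]
Then $\int_AO\,dm_x\lesssim\sqrt\varepsilon$.
\end{lemma}

\begin{proof}
Fix $u$. Since $k_u(y)=e^{-nu}k_0(e^{-u}y)$, we have
\[
\partial_uT_uf=-\dv V,\qquad V=(yk_u)*f.
\]
Moreover, $\nabla k_u(y)=y|y|^{-2}K_h(y)$, where $h=(\varphi_n'-n\varphi_n)(\cdot-u)$ and $\|h\|_1\lesssim n$. Let $e_1,e_2$ be arbitrary unit vectors. Using $\int(\theta\cdot e_1)^2d\sigma=1/n$, we get
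\[
|V\cdot e_1|\lesssim\frac{e^u}{\sqrt n},\qquad
|\partial_{e_2}V\cdot e_1|\lesssim1+n\int|\theta\cdot e_1||\theta\cdot e_2|\,d\sigma\lesssim1.
\]
Hence $V_0(y)=\sqrt n\,e^{-u}V(x+e^uy/\sqrt n)$ satisfies $|V_0|\lesssim1$ and $\|DV_0\|_{\mathrm{op}}\lesssim1$. For a standard Gaussian vector $G$, integration by parts gives
\[
\EE\big(\dv V_0(G)-G\cdot V_0(G)\big)^2=\EE|V_0(G)|^2+\EE\operatorname{tr}\big(DV_0(G)^2\big)\lesssim n.
\]
Since $\EE|G|^2=n$, it follows that $\EE(\dv V_0(G))^2\lesssim n$.

By Stirling's formula, the density of $\log(|G|/\sqrt n)$ at $\tau$ is comparable to $\sqrt n\exp(-\frac n2(e^{2\tau}-1-2\tau))$. This is $\gtrsim\sqrt n$ for $|\tau|\le1/\sqrt n$. Therefore
\[
\int_{|\log|z-x|-u|\le1/\sqrt n}|\partial_uT_uf(z)|^2\,dm_x(z)\lesssim\sqrt n.
\]
By the Cauchy--Schwarz inequality,
\[
\int_{|\log|z-x|-u|\le\varepsilon/\sqrt n}|\partial_uT_uf(z)|\,dm_x(z)\lesssim\Big(\frac{\varepsilon}{\sqrt n}\cdot\sqrt n\Big)^{1/2}=\sqrt\varepsilon.
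\]
Now integrate over $|u-a|\le2$.
\end{proof}

\section{Selection of Shells}\label{sec:select}

Let $\Lambda(t)=\frac14(2-|t|)_+$. For a sequence $b=(b_j)_{j\in\ZZ}$ of nonnegative Borel functions on $\RR^n$, define
\[
b(z,u)=\sum_jb_j(z)\Lambda(nu-j),\qquad Ub(x)=\int b(z,\log|z-x|)\,dm_x(z).
\]
We regard $b_j(z)$ as the density with which we use the thin shell of center $z$ and radius $e^{j/n}$. Then $Ub(x)$ measures how often $x$ is covered.

\begin{proposition}\label{prop:select}
Let $L\ge2$. Suppose that only finitely many $a_j$ are nonzero, and that
\[
0\le a_j\le1,\qquad|a_{j+1}-a_j|\le L/\sqrt n.
\]
Then there is a sequence $b$ with $0\le b_j\le a_j$ such that, for every $x\in\RR^n$,
\[
\tfrac12\min\{Ua(x),1\}\le Ub(x)\lesssim\log L.
\]
\end{proposition}

The function $\Lambda$ is a convex combination of integer translates of $(1-|t|)_+$. The hypotheses therefore give $0\le a(z,u)\le1$ and
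\begin{equation}\label{eq:lip}
|a(z,u)-a(z,u')|\le\min\{1,L\sqrt n\,|u-u'|\}.
\end{equation}
For each $x$, consider the Newtonian potential
\[
N_x(z)=\frac1\omega\int\frac{a(y,\log|y-x|)}{|y-x|^2}\,\frac{dy}{|y-z|^{n-2}}.
\]
Its value at $z=x$ is $Ua(x)$. We would like to keep a shell through $x$ with center $z$ when $N_x(z)$ is small, but the decision must not depend on $x$. We use instead
\[
\widehat N_j(z)=\frac1\omega\int\frac{a(y,\log R)}{R^2}\,\frac{dy}{|y-z|^{n-2}},\qquad R=\big(|y-z|^2+e^{2j/n}\big)^{1/2}.
\]

\begin{lemma}\label{lem:compare}
If $|n\log|z-x|-j|\le2$, then $|N_x(z)-\widehat N_j(z)|\lesssim\log L$.
\end{lemma}

\begin{proof}
After a dilation, $j=0$. Then $d=|z-x|$ satisfies $|d^2-1|\le5/n$. Write $y=z+r\theta$, and let $\theta_1$ be the component of $\theta$ along $z-x$. Then $R^2=r^2+1$, the measure $\omega^{-1}|y-z|^{2-n}dy$ becomes $r\,dr\,d\sigma$, and
\[
|y-x|^2=R^2\Big(1+\frac{d^2-1}{R^2}\Big)\Big(1+\frac{2rd}{r^2+d^2}\,\theta_1\Big).
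\]
The coefficient of $\theta_1$ is at most $\min\{1,C/R\}$. Consequently,
\[
\Big|\log\frac{|y-x|}R\Big|+\Big|\frac{R^2}{|y-x|^2}-1\Big|\lesssim\frac{\eta(\theta)}R,\qquad
\eta(\theta)=\frac{|\theta_1|}{1-|\theta_1|}+\frac1n.
\]
We have $\int\theta_1^2\,d\sigma=\frac1n$ and $\int(1-\theta_1^2)^{-2}d\sigma=\frac{(n-2)(n-4)}{(n-3)(n-5)}$. Hence $\int\eta\,d\sigma\lesssim1/\sqrt n$. Using \eqref{eq:lip} and $r\,dr=R\,dR$, we obtain
\[
|N_x(z)-\widehat N_0(z)|\lesssim\int_1^\infty\Big(\min\Big\{1,\frac LR\Big\}+\frac1R\Big)\frac{dR}R\lesssim\log L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
Let $D=C\log L\ge2$ be a bound in Lemma~\ref{lem:compare}, and define
\[
b_j=a_j\one_{\{\widehat N_j\le4D\}}.
\]
Fix $x$, which we take as the origin. Write $N=N_0$, $F(z)=a(z,\log|z|)$ and $F_b(z)=b(z,\log|z|)$. By Lemma~\ref{lem:compare},
\begin{equation}\label{eq:sandwich}
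F\one_{\{N\le3D\}}\le F_b\le F\one_{\{N\le5D\}}.
\end{equation}

\step We begin with the upper bound. Let $N'$ be the potential obtained from $N$ on replacing $F$ by $F_b$. Both densities are bounded and compactly supported, so both potentials are continuous and vanish at infinity. By \eqref{eq:sandwich}, $N'$ is harmonic in the bounded open set $\{N>5D\}$. Outside this set, $N'\le N\le5D$. The maximum principle gives
\[
Ub(0)=N'(0)\le5D.
\]

\step For the lower bound, we show that $N$ is nearly constant on spheres centered at the origin. We use the expansion of the Newton kernel in spherical harmonics; see \cite[Chapter~IV]{SWbook}. If $\Pi_l$ is the projection onto harmonics of degree $l$, then
\[
\Pi_l\big[N(e^u\,\cdot)\big]=\frac{n-2}{2l+n-2}\int_\RR\gamma_l(u'-u)\,\Pi_l\big[F(e^{u'}\cdot)\big]\,du',
\]
where $\gamma_l(t)=e^{-lt}$ for $t>0$ and $\gamma_l(t)=e^{(l+n-2)t}$ for $t<0$.

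Let $\bar F(u)$ and $\bar N(u)$ be the means of $F$ and $N$ on the sphere of radius $e^u$, and let $\operatorname{Var}(u)$ be the variance of $N$ there. Taking $l=0$ gives
\[
\bar N(u)\le\int_u^\infty\bar F(u')\,du'+1.
\]
For $l\ge1$ we have $\gamma_l(t)\le e^{-|t|}$. Since $F^2\le F$, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\operatorname{Var}(u)\le2\int_\RR e^{-|u-u'|}\bar F(u')\,du'.
\]

\step Put $\alpha=\min\{Ua(0),1\}$ and note that $Ua(0)=\int_\RR\bar F$. Choose $u_0$ with $\int_{u_0}^\infty\bar F=\alpha$, taking $u_0=-\infty$ if $Ua(0)\le1$. If $u_0$ is finite, then $\alpha=1$. In either case, since $\bar F\le1$,
\[
\int_{u_0}^\infty\operatorname{Var}(u)\,du\le2(2\alpha+\alpha)=6\alpha.
\]
For $u>u_0$ we have $\bar N(u)\le2\le D$. By \eqref{eq:sandwich} and Chebyshev's inequality,
\[
Ub(0)\ge\int_{u_0}^\infty\Big(\bar F(u)-\frac{\operatorname{Var}(u)}{4D^2}\Big)du\ge\alpha-\frac{6\alpha}{16}\ge\frac\alpha2.\qedhere
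\]
\end{proof}

\section{The Coarse Maximal Function}\label{sec:coarse}

\begin{proposition}\label{prop:restricted}
Let $1\le q<\infty$ and $0<\lambda<1$, and put $H=\log_2(32/\lambda)$. For every measurable set $E$,
\[
w\{\cM\one_E>\lambda\}\lesssim_q[w,v]_q\,H^3\lambda^{-q}\,v(E).
\]
\end{proposition}

\begin{proof}
Normalize $[w,v]_q=1$ and fix $J>0$. Let $\Omega$ be the set of $x$ such that $\int_a^{a+1}S_u\one_E(x)\,du>\lambda$ for some $|a|\le J$. It suffices to estimate $w(\Omega)$ uniformly in $J$.

\step Let $\varepsilon=(c\lambda/H)^2$, with a small absolute constant $c$, and let $L=1/\varepsilon$. Then $\log L\lesssim H$. Let $\mu$ range over the powers of $2$ in $(\lambda/32,1/4]$. There are at most $H$ of them. Define
\begin{gather*}
I^\mu(z)=\big\{j\in\ZZ:|j|\le n(J+2),\ T_u\one_E(z)>\mu\text{ for some $u$ with }|nu-j|\le\tfrac12\big\},\\
a^\mu_j(z)=\min\Big\{1,\frac L{\sqrt n}\dist\big(j,\ZZ\setminus I^\mu(z)\big)\Big\}.
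\end{gather*}
Proposition~\ref{prop:select} applies to $a^\mu$. Let $b^\mu$ be the resulting sequence.

\step We claim that
\begin{equation}\label{eq:cover}
\one_\Omega\le\sum_\mu\frac{256H\mu}\lambda\,Ub^\mu.
\end{equation}
Take $x\in\Omega$ and a corresponding $a$. Let $A$ and $O$ be as in Lemmas~\ref{lem:mid} and~\ref{lem:stable} for $f=\one_E$, and put $g(z)=T_{\log|z-x|}\one_E(z)$. Then $0\le g\le1$, $m_x(A)=2$ and $\int_Ag\,dm_x>\lambda/2$.

The set $\{g\le\lambda/8\}$ contributes at most $\lambda/4$ to this integral. The sets $\{2\mu<g\le4\mu\}$ cover the rest. Thus, for some $\mu$,
\[
m_x\big(A\cap\{g>2\mu\}\big)\ge\frac\lambda{16H\mu}.
\]
If $c$ is small enough, Lemma~\ref{lem:stable} gives $m_x(A\cap\{O\ge\mu\})\le\lambda/(32H\mu)$.

Consider $z\in A$ with $g(z)>2\mu$ and $O(z)<\mu$. Then $T_u\one_E(z)>\mu$ whenever $|u-\log|z-x||\le\varepsilon/\sqrt n$. Let $j$ be an integer nearest to $n\log|z-x|$. Every integer within distance $\varepsilon\sqrt n$ of $j$ belongs to $I^\mu(z)$. Hence $a_j^\mu(z)=1$ and $a^\mu(z,\log|z-x|)\ge\frac14$. It follows that
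\[
Ua^\mu(x)\ge\frac\lambda{128H\mu}.
\]
The right side is less than $1$, so the lower bound in Proposition~\ref{prop:select} proves \eqref{eq:cover}.

\step Suppose that $b^\mu_j(z)>0$. Then $j\in I^\mu(z)$. Put
\[
B=B\big(z,e^{(j+2)/n}\big),\qquad F=\{y\in E:|n\log|y-z|-j|\le1\}\subset B.
\]
For $|nu-j|\le\frac12$, we have $T_u\one_E(z)=T_u\one_F(z)$ and $k_u\lesssim1/|B|$. Thus $|F|\gtrsim\mu|B|$, and \eqref{eq:Aq} gives $w(B)\lesssim_q\mu^{-q}v(F)$.

The function $y\mapsto\Lambda(n\log|y-z|-j)|y-z|^{-n}$ vanishes outside $B$. It is $\lesssim e^{-j}$ everywhere and $\gtrsim e^{-j}$ on $F$. Therefore
\[
\int\frac{\Lambda(n\log|y-z|-j)}{|y-z|^n}\,w(y)\,dy\lesssim_q\mu^{-q}\int_E\frac{\Lambda(n\log|y-z|-j)}{|y-z|^n}\,v(y)\,dy.
\]
Multiply by $b_j^\mu(z)/\omega$, sum in $j$ and integrate in $z$. The upper bound in Proposition~\ref{prop:select} yields
\[
\int Ub^\mu\,w\,dy\lesssim_q\mu^{-q}\int_EUb^\mu\,v\,dy\lesssim\mu^{-q}H\,v(E).
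\]
Together with \eqref{eq:cover}, this gives
\[
w(\Omega)\lesssim_q\frac{H^2}\lambda\sum_\mu\mu^{1-q}\,v(E)\lesssim_qH^3\lambda^{-q}\,v(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Normalize $[w,v]_q=1$. Since $\cM\one_E\le1$, Proposition~\ref{prop:restricted} shows that $\cM$ is of restricted weak type $(r,r)$ from $v\,dx$ to $w\,dx$ for every $r>q$, with a constant depending only on $q$ and $r$. Apply the Marcinkiewicz theorem for restricted weak types \cite[Chapter~V, Section~3]{SWbook} with $q<r_1<p<r_2$. Its constant depends only on the exponents.
\end{proof}

\section{Oscillating Kernels}\label{sec:osc}

Throughout this section, $I=(0,\frac1{20})$ and $R_0=e^{1/20}$.

\subsection{An estimate at one scale}

\begin{lemma}\label{lem:one}
Let $\nu$ be a finite measure such that, for $\nu$-almost every $x$,
\begin{equation}\label{eq:growth}
\nu(B(x,d))\le\frac\omega n\max\Big\{d,\frac{d+R_0}2\Big\}^n,\qquad d>0.
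\end{equation}
Let $h(u)=e^{i\xi u}\psi(u)$, where $\psi\in C_c^\infty(I)$ and $|\xi|\ge1$. For every integer $N\ge1$,
\[
\int|K_h*f|^2\,d\nu\lesssim_N\|\psi\|_{C^N}^2\big(|\xi|^{-N}+0.98^n\big)\int|f|^2\,dx.
\]
\end{lemma}

\begin{proof}
Assume $\|\psi\|_{C^N}=1$, and put
\[
\Gamma(x,x')=\int K_h(x-y)\overline{K_h(x'-y)}\,dy.
\]
By the $TT^*$ argument and Schur's test, it is enough to bound $\int|\Gamma(x,x')|\,d\nu(x')$ at points $x$ satisfying \eqref{eq:growth}.

\step Let $d=|x-x'|>0$, $r=|y-x|$, $r'=|y-x'|$ and $\tau=\log(r/r')$. Let $\vartheta\in(0,\pi)$ be the angle of the triangle $xyx'$ at $y$. In a half-plane bounded by the line through $x$ and $x'$, the coordinates $(\tau,\vartheta)$ are conformal with scale factor $rr'/d$. The distance from $y$ to that line is $(rr'/d)\sin\vartheta$. Integrating over rotations about the line, we find
\begin{equation}\label{eq:bipolar}
\Gamma(x,x')=\frac1{\omega d^n}\int_0^\pi\int_\RR e^{i\xi\tau}\psi(\log r)\overline{\psi(\log r')}\,d\tau\;c_n\sin^{n-2}\vartheta\,d\vartheta.
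\end{equation}
Here $c_n\le\sqrt n$ makes $c_n\sin^{n-2}\vartheta\,d\vartheta$ a probability measure. On the support of the integrand, $1<r,r'<R_0$ and $|\tau|<\frac1{20}$. In particular, $\Gamma=0$ for $d\ge2R_0$.

\step Suppose that $R_0\le d<2R_0$. The law of cosines gives
\[
\log r=\log d-\log|1-e^{-\tau+i\vartheta}|,\qquad\log r'=\log r-\tau.
\]
On the support, $|1-e^{-\tau+i\vartheta}|=d/r\ge1$. Hence the $\tau$-derivatives of $\log r$ and $\log r'$ of each order are bounded there, uniformly in $d$ and $\vartheta$. Integrating by parts in \eqref{eq:bipolar}, we get $|\Gamma|\lesssim_N|\xi|^{-N}\omega^{-1}d^{-n}$.

Now write $d^{-n}=(2R_0)^{-n}+\int_d^{2R_0}nt^{-n-1}dt$ and use \eqref{eq:growth}. This gives
\[
\int_{R_0\le d<2R_0}\frac{d\nu(x')}{\omega d^n}\le\frac1n+\log2.
\]

\step Suppose that $d<R_0$. On the support,
\[
d^2=(r-r')^2+4rr'\sin^2(\vartheta/2)\ge\tau^2+4\sin^2(\vartheta/2).
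\]
Thus $|\tau|\le d$ and $\vartheta\le2\arcsin(d/2)<\pi/2$. In particular, $\vartheta\lesssim d$ and $\sin\vartheta\le d\sqrt{1-d^2/4}$. By \eqref{eq:bipolar},
\[
|\Gamma|\lesssim\frac{\sqrt n}\omega\Big(1-\frac{d^2}4\Big)^{n/2},
\]
and this extends to $d=0$ by continuity. Splitting at $d=0.9$ and using \eqref{eq:growth}, we obtain
\[
\int_{d<R_0}|\Gamma|\,d\nu(x')\lesssim\Big(\frac{0.9+R_0}2\Big)^n+\big(R_0\sqrt{0.7975}\big)^n\lesssim0.98^n.\qedhere
\]
\end{proof}

\subsection{Decomposition of the maximal operator}

For $k\in\ZZ$ and $h\in C_c^\infty(I)$, put $u_k=k/100$, $t_k=e^{2u_k}/n$ and $K_h^k=K_{h(\cdot-u_k)}$. In the variable $u=\log|y|$, the radial Laplacian is $e^{-2u}\partial_u(\partial_u+n-2)$. Hence
\begin{equation}\label{eq:laplace}
t_k\Delta K_h^k=K_{\cD h}^k,\qquad\cD=\frac1ne^{-2u}(\partial_u-n)(\partial_u-2).
\end{equation}
Kernels of this form have the cancellation needed to sum over $k$.

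Fix $\chi\in C_c^\infty(I)$ equal to $1$ on $[\frac1{100},\frac4{100}]$. For $|\xi|\ge1$, let $\alpha=i\xi-n$ and $\beta=i\xi-2$, and define
\[
\psi_\xi=\frac n{\alpha\beta}\Big(1-\frac{\partial_u}\alpha\Big)\Big(1-\frac{\partial_u}\beta\Big)(e^{2u}\chi),\qquad h_\xi=\cD(e^{i\xi u}\psi_\xi).
\]
Then $\|\psi_\xi\|_{C^N}\lesssim_N1$ for every $N$, and
\[
h_\xi=e^{i\xi u}e^{-2u}\Big(1-\frac{\partial_u^2}{\alpha^2}\Big)\Big(1-\frac{\partial_u^2}{\beta^2}\Big)(e^{2u}\chi).
\]
In particular,
\begin{equation}\label{eq:approx}
\|h_\xi-e^{i\xi u}\chi\|_\infty\lesssim|\xi|^{-2}.
\end{equation}
We set
\[
G_\xi f=\sup_{k\in\ZZ}|K_{h_\xi}^k*f|.
\]

\begin{lemma}\label{lem:decomp}
For bounded $f$, we have $G_\xi f\lesssim\cM f$. If also $f\ge0$, then
\[
Mf\lesssim\cM f+\int_{|\xi|\ge1}|\widehat\varphi(\xi/n)|\,G_\xi f\,d\xi.
\]
\end{lemma}

\begin{proof}
Every $h$ supported in $I$ satisfies $|K_h^k*f|\le\|h\|_\infty\cM f$. This proves the first assertion.

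Given $u$, choose $k$ with $u-u_k\in[\frac2{100},\frac3{100})$. Since $n\ge50$, the function $\chi(\cdot-u_k)$ equals $1$ on the support of $\varphi_n(\cdot-u)$. Fourier inversion for $\varphi_n$ gives
\[
T_uf\lesssim\int_\RR|\widehat\varphi(\xi/n)|\,\big|K^k_{e^{i\xi\,\cdot}\chi}*f\big|\,d\xi.
\]
The range $|\xi|<1$ contributes $O(\cM f)$. For $|\xi|\ge1$, replace $e^{i\xi\,\cdot}\chi$ by $h_\xi$. By \eqref{eq:approx}, the total error is again $O(\cM f)$. Lemma~\ref{lem:thin} finishes the proof.
\end{proof}

\subsection{A weighted $L^2$ estimate}

Write $\delta_N(\xi)=|\xi|^4\big(|\xi|^{-N}+0.99^n\big)$.

\begin{proposition}\label{prop:L2}
Let $w\ge0$ be bounded, compactly supported and nonzero, and let $W=\widetilde Mw$. For $|\xi|\ge1$ and every integer $N\ge1$,
\[
\|G_\xi f\|_{L^2(w)}\lesssim_N\delta_N(\xi)\,\|f\|_{L^2(W)}.
\]
\end{proposition}

\begin{proof}
\step Suppose first that, for each $k$, the measure $\nu_k$ satisfies \eqref{eq:growth} with $R_0$ replaced by $R_k=R_0e^{u_k}$. For $f\in L^2(\RR^n)$, put $f_k=t_k\Delta(1-t_k\Delta)^{-2}f$. The numbers $t_k$ form a geometric sequence with a fixed ratio, so Plancherel's theorem gives $\sum_k\|f_k\|_2^2\lesssim\|f\|_2^2$. By \eqref{eq:laplace},
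\[
K_{h_\xi}^k*f=K_g^k*f_k,\qquad g=(1-\cD)^2(e^{i\xi u}\psi_\xi).
\]
Since $|\alpha\beta|/n\lesssim|\xi|^2$, we have $g=e^{i\xi u}\psi$ with $\psi\in C_c^\infty(I)$ and $\|\psi\|_{C^{2N}}\lesssim_N|\xi|^4$. Lemma~\ref{lem:one}, rescaled and applied with $2N$, yields
\begin{equation}\label{eq:scales}
\sum_k\int|K_{h_\xi}^k*f|^2\,d\nu_k\lesssim_N\delta_N(\xi)^2\int|f|^2\,dx.
\end{equation}

\step The function $W$ is bounded, and locally bounded away from zero. For each $k$, the Borel sets
\[
X_{k,l}=\Big\{x:2^l\le\inf_{B(x,R_k)}W<2^{l+1}\Big\},\qquad l\in\ZZ,
\]
therefore partition $\RR^n$. If $x\in X_{k,l}$, there is $y\in B(x,R_k)$ with $W(y)<2^{l+1}$. For any $d>0$, the set $B(x,d)\cup\{y\}$ lies in a ball of radius $\max\{d,(d+R_k)/2\}$. The average of $w$ over this ball is at most $W(y)$. Hence, for fixed $l$, the measures
\[
d\nu_k=2^{-l-1}w\one_{X_{k,l}}\,dx
\]
are admissible in \eqref{eq:scales}.

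\step The kernel $K_{h_\xi}^k$ is supported in $B(0,R_k)$. On $X_{k,l}$ we may therefore replace $f$ by $f\one_{\{W\ge2^l\}}$ in the convolution. By \eqref{eq:scales},
\begin{align*}
\int(G_\xi f)^2w\,dx&\le\sum_l\sum_k\int_{X_{k,l}}\big|K_{h_\xi}^k*(f\one_{\{W\ge2^l\}})\big|^2w\,dx\\
&\lesssim_N\delta_N(\xi)^2\sum_l2^{l+1}\int_{\{W\ge2^l\}}|f|^2\,dx\le4\,\delta_N(\xi)^2\int|f|^2\,W\,dx.\qedhere
\end{align*}
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

Let $0<\kappa\le1$, and choose $N=N(\kappa)$ with $(N-4)\kappa\ge2$. Since $\widehat\varphi$ is a Schwartz function,
\begin{equation}\label{eq:integrable}
\int_{|\xi|\ge1}|\widehat\varphi(\xi/n)|\,\delta_N(\xi)^\kappa\,d\xi\lesssim1+n^5\,0.99^{\kappa n}\lesssim_\kappa1.
\end{equation}
A measurable choice of $k=k(x)$ linearizes $G_\xi$, so the complex interpolation theorems apply to it. By monotone convergence, we may assume that $f\ge0$ is bounded and is supported in a bounded set on which the right-hand weight is bounded.

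\begin{proof}[Proof of Theorem~\ref{thm:FS}]
By monotone convergence again, we may take $w$ as in Proposition~\ref{prop:L2}. Since $[w,W]_1\le1$, Theorem~\ref{thm:coarse} and Lemma~\ref{lem:decomp} give
\[
\|G_\xi f\|_{L^r(w)}\lesssim\|\cM f\|_{L^r(w)}\lesssim_r\|f\|_{L^r(W)},\qquad1<r<\infty.
\]
If $p\ne2$, choose $r$ so that $p$ lies strictly between $r$ and $2$, and apply the Riesz--Thorin theorem to this bound and Proposition~\ref{prop:L2}. In all cases there is $\kappa=\kappa(p)\in(0,1]$ such that
\begin{equation}\label{eq:Gp}
\|G_\xi f\|_{L^p(w)}\lesssim_{p,N}\delta_N(\xi)^\kappa\,\|f\|_{L^p(W)}.
\end{equation}
Insert this into Lemma~\ref{lem:decomp}, and use Minkowski's inequality and \eqref{eq:integrable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bump}]
Normalize $[w^s,v^s]_p=1$. For $1\le t<s$, put $q_t=1+(p-1)t/s<p$. Jensen's inequality gives
\[
[w^t,v^t]_{q_t}=\sup_B\,\av{w^t}_B\,\av{v^{-s/(p-1)}}_B^{(p-1)t/s}\le1.
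\]
Taking $t=1$ in Theorem~\ref{thm:coarse}, we get $\|\cM f\|_{L^p(w)}\lesssim_{p,s}\|f\|_{L^p(v)}$. Now fix $t=(1+s)/2$. The same theorem gives
\[
\|G_\xi f\|_{L^p(w^t)}\lesssim\|\cM f\|_{L^p(w^t)}\lesssim_{p,s}\|f\|_{L^p(v^t)}.
\]
On the other hand, apply \eqref{eq:Gp} to the weight $\one_{B(0,R)}$ and let $R\to\infty$. This yields
\[
\|G_\xi f\|_{L^p}\lesssim_{p,N}\delta_N(\xi)^\kappa\,\|f\|_{L^p}.
\]
The Stein--Weiss theorem on interpolation with change of measure \cite{SW}, with parameter $1/t$, now gives
\[
\|G_\xi f\|_{L^p(w)}\lesssim_{p,s,N}\delta_N(\xi)^{\kappa(1-1/t)}\,\|f\|_{L^p(v)}.
\]
We conclude by Lemma~\ref{lem:decomp} and by \eqref{eq:integrable} with $\kappa(1-1/t)$ in place of $\kappa$.
\end{proof}

\section{Further Remarks}\label{sec:further}

\step In a fixed dimension, $M$ and $\widetilde M$ are interchangeable. In Theorem~\ref{thm:FS} they are not. The left side cannot contain $\widetilde M$, since its $L^p$ norm grows exponentially with $n$ \cite{GM}. The next example shows that the right side cannot contain $M$. It is a Euclidean counterpart of an example of Ombrosi, Rivera-R\'ios and Safe on trees \cite{ORS}.

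\begin{proposition}
If $\int(Mf)^pw\,dx\le C\int|f|^pMw\,dx$ for all $f$ and $w$ on $\RR^n$, $n\ge50$, then $C\ge2^{-p-4}\sqrt n$.
\end{proposition}

\begin{proof}
The weight $w(x)=|x|^{2-n}$ is superharmonic, so $Mw=w$. Let $E=\{y:||y|^2-1|\le4/\sqrt n\}$. Then $w(E)=4\omega/\sqrt n$.

For $|x|^2\le\frac12$, put $r^2=1-|x|^2$ and let $Y$ be uniform in the unit ball. Then
\[
\EE\big||x+rY|^2-1\big|\le2r\,\EE|x\cdot Y|+\EE(1-|Y|^2)\le\frac1{\sqrt n}+\frac2n\le\frac2{\sqrt n}.
\]
By Markov's inequality, $M\one_E(x)\ge\frac12$. Finally, $w\{|x|^2\le\frac12\}=\omega/4$.
\end{proof}

Thus exactly one of the four centered and uncentered forms of the $L^p$ Fefferman--Stein inequality is dimension-free.

\step Theorem~\ref{thm:coarse} also holds for the Poisson maximal function. The Poisson kernel at height $t$ is $K_h$, where, with $\rho=\sqrt n\,te^{-u}$,
\[
h(u)\le\rho\Big(1+\frac{\rho^2}n\Big)^{-(n+1)/2}\le\frac\rho{1+\rho^2/2}.
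\]
The suprema of $h$ over consecutive unit intervals have a bounded sum. Hence the Poisson maximal function is at most $C\cM f$.

\step In a fixed dimension, the bump on $w$ in Theorem~\ref{thm:bump} can be omitted, and the bump on $v$ can be weakened to an Orlicz bump \cite{Pe}. We have not proved either refinement for $M$ with a dimension-free constant. Our argument also gives no weak-type estimate at $p=1$.

\subsection*{AI disclosure}

The arguments and the text of this paper were produced by Claude, an AI system.

\end{document}
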